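\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\def\x{\times}

\begin{document}

\title{Broken genera of homeomorphic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the broken genus can take arbitrarily many values on the smooth structures of a topological $4$-manifold. For every $n\geq 3$, each integer from $n+3$ to $2n$ is the broken genus of a minimal symplectic $4$-manifold homeomorphic to a fixed elliptic surface over a curve of genus $n$. We also show that the broken genus series of any closed oriented $4$-manifold determines the stable minimal genus of every class of square zero.
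\end{abstract}

\maketitle

\section{Introduction}

Broken Lefschetz fibrations, introduced by Auroux, Donaldson and Katzarkov \cite{ADK}, are maps from $4$-manifolds to surfaces whose singularities are Lefschetz points and circles of indefinite folds. Every closed oriented $4$-manifold $X$ admits one over $S^2$, with any prescribed fiber class $\alpha$ of square zero. The fibration can moreover be taken to be \emph{simplified} (an SBLF), so that its fibers are connected and it has at most one fold circle \cite{GK,B1,B2,L,W,BS}. Baykur \cite{B3} used this to define diffeomorphism invariants. The broken genus $g(X,\alpha)$ is the least genus of an SBLF with fiber class $\alpha$. These numbers are coefficients of the \emph{broken genus series} of $X$, and the \emph{broken genus} of $X$ is
\[ g(X)=\min\{\,g(X,\alpha) : \alpha\in H_2(X;\Z),\ \alpha^2=0\,\}. \]

Two questions motivate these definitions. The first is how much of the smooth structure $g(X)$ detects. The invariants of pairs $g(X,\alpha)$ can be made large by knot surgery \cite[Theorem 23]{B3}, and the minimal genus function itself distinguishes infinitely many smooth structures \cite{SS}. Both results rest on the adjunction inequality. But $g(X)$ is a minimum over all fiber classes, including $\alpha=0$, about which that inequality says nothing. To our knowledge, $g(X)$ has so far separated homeomorphic manifolds only through the classification of fibrations of genus at most one \cite{BK,H,B3}, which tells apart the values $0$, $1$ and ``at least $2$''. The second question, raised by Perutz, Baykur and Williams (see \cite{P,W} and \cite[Section 5]{B3}), is whether broken genera encode the minimal genus $mg(\alpha)$ of a connected surface representing $\alpha$. For a single class the two can differ by any amount \cite{B3}.

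We address both questions. The article is arranged as follows.

Section \ref{Prelim} collects the modifications of fibrations that we use, and Section \ref{Bounds} derives lower and upper bounds for broken genera.

In Section \ref{Exotic} we prove our main result, Theorem \ref{main}. For each $n$ it gives homeomorphic spin symplectic $4$-manifolds $X_{n,a}$ with
\[ g(X_{n,a})=n+a+3 \qquad \text{for } 0\leq a\leq n-3 . \]
So the broken genus distinguishes arbitrarily large families of smooth structures, and the broken genera of homeomorphic manifolds can be arbitrarily far apart. The manifold $X_{n,a}$ is a knot surgery on an elliptic surface over a curve of genus $n$, and $a$ is the genus of the knot. Cup products force every fiber of genus less than $2n$ to pair non-trivially with the elliptic fiber, which brings it within reach of gauge theory. The main work is to construct a fibration attaining the resulting bound. These manifolds are not simply connected, and we obtain only finitely many values on each homeomorphism type.

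In Section \ref{Versus} we answer the second question in a stable sense. Theorem \ref{stable} shows that for every $X$ and every class $\alpha$ of square zero,
\[ \inf_{k\geq 1}\frac{g(X,k\alpha)}{k}=\inf_{k\geq 1}\frac{mg(k\alpha)}{k}. \]
In particular, the broken genus series of $S^1\x M$ determines the Thurston norm of an irreducible $3$-manifold $M$. The last section records what remains open.

\section{Preliminaries}\label{Prelim}

Throughout, $X$ is a closed, connected, oriented smooth $4$-manifold, $\overline X$ is $X$ with the opposite orientation, and $\Sigma_n$ is the closed oriented surface of genus $n$. We identify homology classes with their Poincar\'e duals.

We call $f\colon X\to S^2$ an \emph{indefinite map} if each of its critical points has one of the local models
\[ (t,\,x_1^2+x_2^2-x_3^2),\qquad (t,\,x_1^3+tx_1+x_2^2-x_3^2),\qquad z_1^2+z_2^2 . \]
These are \emph{folds}, \emph{cusps} and \emph{Lefschetz points}, and here we allow Lefschetz charts of either orientation. When one crosses the image of a fold from its \emph{lower side} to its \emph{higher side}, a tube is attached to the fiber at two points. We call these points the \emph{feet} of the fold. The belt circle of the tube is its \emph{vanishing cycle}. Homotopic maps have homologous regular fibers.

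An SBLF is an indefinite map with connected fibers, no cusps, positively oriented Lefschetz charts and no $(-1)$-spheres in fibers, which either has no folds, or has a single fold circle with embedded image and all Lefschetz values on its higher side. A \emph{simplified purely wrinkled fibration} (SPWF) has connected fibers, no Lefschetz points, and a single singular circle, with embedded image and at least one cusp. In both cases the \emph{genus} is the largest genus of a regular fiber.

Suppose that a singular circle maps injectively onto the boundary of a closed disk in $S^2$ which contains no other critical values. We call the disk an \emph{island} if its interior is the higher side. We call it a \emph{hole} if its interior is the lower side and the circle has no cusps.

We use the following homotopies, each supported over a neighborhood of the indicated part of the base. See \cite{L,B2,W}, and \cite[Section 3]{BS} for a unified account.
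\begin{itemize}
\item \emph{Wrinkling} replaces a Lefschetz point of either orientation by an island with three cusps.
\item \emph{Unsinking} replaces a cusp by a Lefschetz point on the higher side. It turns an SPWF into an SBLF of the same genus, for either orientation of $X$ \cite[Lemma 12]{B3}.
\item \emph{Sinking} is the reverse move. It can be performed along an arc from a Lefschetz value to the higher side of a fold whenever the two vanishing cycles, transported along the arc, meet transversely in one point.
\item \emph{Cusp merge} cancels two cusps along an arc of regular values joining their tips, and replaces the arc by a thin band on the higher side. It can be performed whenever the fibers over the arc are connected.
\item \emph{Flip and slip} replaces a hole, surrounded by connected fibers, by an island with four cusps.
\end{itemize}

The first lemma is the last step of Williams' algorithm \cite{W}. What matters for us is that the genus does not depend on the number of islands.

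\begin{lem}\label{merge}
Suppose that the critical values of $f$ are the boundaries of a non-empty collection of disjoint islands, each with at least two cusps, and that the fiber over their complement is connected of genus $h$. Then $f$ is homotopic to an SPWF of genus $h+1$.
\end{lem}

\begin{proof}
Join cusps of two different islands by an arc in the complement of all the islands, and merge them. The two islands are replaced by their band sum, which is again an island with at least two cusps. Repeat until one island remains.
\end{proof}

The singularities in our constructions come from maps between surfaces.

\begin{lem}\label{local}
Let $U$ be a surface, $\varphi\colon U\to\C$ a smooth map, and
\[ f\colon U\x\C\to\C,\qquad f(x,z)=\varphi(x)+z^2 . \]
The critical points of $f$ are the points $(x,0)$ with $x$ critical for $\varphi$. A simple branch point of $\varphi$ gives a Lefschetz point. A fold of $\varphi$ gives an indefinite fold, whose higher side is the side on which $\varphi$ has two more sheets.
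\end{lem}

\begin{proof}
The first two claims are immediate. At a fold point, let $v$ span $\ker d\varphi$ and let $\lambda\neq0$ be a real linear functional annihilating the image of $d\varphi$. The intrinsic Hessian of $f$ on $\R v\oplus\C$ is the sum of a non-zero form on $\R v$ and the form $\lambda(z^2)$, which has signature $(1,1)$. It is thus non-degenerate and indefinite. The fiber $f^{-1}(t)$ is the double cover of $U$ branched at $\varphi^{-1}(t)$, which identifies the higher side.
\end{proof}

The last lemma is a variant of the push move of \cite{B1} and of the reordering of round handles in \cite{GK}.

\begin{lem}\label{slide}
The following changes of the critical values of an indefinite map are realized by homotopies.
\begin{enumerate}
\item A Lefschetz value or a hole, lying in the region on the lower side of a fold arc, can be moved across the arc to its higher side.
\item Suppose that the embedded images of two fold circles bound an annulus of regular values, which is the lower side of both. Then the two circles can be moved past each other.
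\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be a fold arc or circle, and let $R$ be a strip along its lower side, possibly containing other critical values. Suppose that the feet of $c$ extend over $R$ to a two-valued section which avoids the critical points. A neighborhood of $c$ and of this section is a bundle over $c$, whose fiber is a pair of cylinders $D^2\x[0,1]$ joined by a $1$-handle. On it, $f$ is given by the projection to $c$ and a Morse function with one critical point, of index one. Lowering the critical value, and tapering off near the ends if $c$ is an arc, moves the image of $c$ across $R$. The other critical points and their images are unchanged.

For (1), let $D$ be a small disk containing the Lefschetz value or the hole. Every component of a fiber over $\partial D$ meets two disjoint sections over $D$. For a Lefschetz value this holds because $f$ is a product away from the vanishing cycle. For a hole, trivialize $f$ over the interior. The feet of its fold trace out curves in the inner fiber, so generic constant sections miss them and continue across the fold. Now let $R$ be a finger which starts at the given arc and engulfs $D$. Over the neck of the finger $f$ is a trivial bundle, so the feet of the arc can be joined to two such sections.

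For (2), the feet of the two circles form two closed braids in the $3$-manifold over the core of the annulus. After a small isotopy through braids they are disjoint. The feet of the first circle then extend across the annulus and beyond the second circle.
\end{proof}

\section{Lower and upper bounds for broken genera}\label{Bounds}

We begin with a bound that depends only on the homotopy type. It is an application of the classical bound on isotropic subspaces in the cohomology of a surface.

\begin{lem}\label{cup}
Let $q\colon X\to\Sigma_n$ be a smooth map whose regular fiber represents a non-torsion class $T$. Then any SBLF on $X$ whose fiber $F$ satisfies $F\cdot T=0$ has genus at least $2n$.
\end{lem}

\begin{proof}
Take $F$ to be a regular fiber of highest genus. Since $X$ is obtained from $F\x D^2$ by attaching handles of index at least two \cite{B1}, the restriction $H^1(X;\R)\to H^1(F;\R)$ is injective. For $u,v\in H^1(\Sigma_n;\R)$ we have
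\[ q^*u\cup q^*v=\langle u\cup v,[\Sigma_n]\rangle\, T . \]
As $T$ is non-torsion, $q^*$ is injective on $H^1$. As $F\cdot T=0$, the image of $H^1(\Sigma_n;\R)$ in $H^1(F;\R)$ is isotropic. It has dimension $2n$, so $F$ has genus at least $2n$.
\end{proof}

For the other fiber classes we use Seiberg--Witten theory. Assume that $b^+(X)>1$ and that $H_1(X;\Z)$ is torsion-free. We need two results.
\begin{itemize}
\item If $c$ is a basic class, and $F$ is a connected surface of genus $h\geq1$ and square zero, then $2h-2\geq|c\cdot F|$ \cite{KM,MST}.
\item If $X$ is symplectic, its canonical class $K$ is basic \cite{T1}. If $2e-K$ is basic and $e\neq0$, then for any compatible almost complex structure $J$ the class $e$ is represented by a $J$-holomorphic curve, possibly reducible and with multiplicities \cite{T2}.
\end{itemize}

\begin{prop}\label{gauge}
Let $X$ be spin, with $b^+(X)>1$ and $H_1(X;\Z)$ torsion-free. Let $T$ be a class of square zero and let $N\geq1$. Suppose that all basic classes are multiples of $T$, and that $2NT$ and $(2N-2)T$ are basic. Then any SBLF on $X$ whose fiber $F$ satisfies $F\cdot T\neq0$ has genus at least $N+2$.
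\end{prop}

\begin{proof}
By the adjunction inequality, every connected surface homologous to $F$ has genus at least $N|F\cdot T|+1$. (To exclude a sphere, first add a handle to it.) If the fibration has a fold, we apply this to the lower fiber and are done. It remains to exclude a Lefschetz fibration $f$ of genus $N+1$ with $|F\cdot T|=1$.

Perturb $f$ so that each fiber contains at most one critical point. A component of a reducible fiber would have square $-1$, so all fibers are irreducible because $X$ is spin. The Thurston--Gompf construction gives a symplectic form on $X$ and a compatible $J$ for which $f$ is holomorphic; see \cite[Theorem 10.2.18]{GS} and \cite{DS}. The canonical class $K$ is basic, hence a multiple of $T$, and $K\cdot F=2N$. Changing the sign of $T$ if necessary, we have $K=2NT$ and $T\cdot F=1$.

Since $2T-K$ is basic, $T$ is represented by a $J$-holomorphic curve. This curve has degree one over the base, so it consists of a section $S$ and some number $k$ of fibers. The section is an embedded sphere in the class $T-kF$, and the adjunction formula gives
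\[ -2=S\cdot S+K\cdot S=-2k-2Nk . \]
This is impossible for an integer $k$.
\end{proof}

We end with an upper bound, to be used in Section \ref{Versus}. Say that an indefinite map without cusps is \emph{of type $(h,m)$} if the following hold. Its critical values consist of $m$ circles of latitude, each the injective image of a fold circle, together with finitely many Lefschetz values and boundaries of holes. The latitudes, holes and Lefschetz values are mutually disjoint and miss the north pole. The fiber over the north pole is connected of genus $h$.

\begin{prop}\label{latitudes}
If $X$ admits a map of type $(h,m)$ with fiber class $\alpha$, then $g(X,\alpha)\leq h+m+1$.
\end{prop}

\begin{proof}
Call a latitude \emph{ascending} if its higher side is to the south, and \emph{descending} otherwise. Suppose that, going south, a descending latitude is followed by an ascending one. We empty the annulus between them by Lemma \ref{slide}(1), and exchange them by Lemma \ref{slide}(2). This does not affect the fiber over the north pole. After finitely many exchanges, all ascending latitudes precede all descending ones. Let $\Omega$ be the region between the two groups, which is a polar cap if one group is empty. Outside the holes, the fiber over $\Omega$ is connected of genus at most $h+m$.

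Using Lemma \ref{slide}(1), move all holes and Lefschetz values into $\Omega$. The northernmost ascending latitude now bounds a hole, which we also move into $\Omega$. We treat the other ascending latitudes in turn, and then the descending ones, starting from the south. We are left with disjoint holes and Lefschetz values, over whose complement the fiber is connected of genus at most $h+m$. If there are none, the map is a surface bundle and we are done. Otherwise, apply flip and slip to each hole, wrinkle each Lefschetz point, apply Lemma \ref{merge}, and unsink the cusps.
\end{proof}

\section{Broken genera and exotic elliptic surfaces}\label{Exotic}

Let $p\colon E(2)\to S^2$ be an elliptic Lefschetz fibration on the K3 surface, with a section $\sigma$ of square $-2$. For $n\geq1$, let $Y_n\to\Sigma_n$ be its pull-back under a double cover $\Sigma_n\to S^2$ branched at $2n+2$ regular values. This elliptic surface has
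\[ e=48,\qquad H_1=\Z^{2n},\qquad b^+=2n+7,\qquad b^-=2n+39 . \]
Its canonical class is $(2n+2)T$, where $T$ is the class of the elliptic fiber, so it is spin. By a \emph{knot surgery} \cite{FS1} along a regular fiber we mean the replacement of a fibered neighborhood $T^2\x D^2$ by $S^1\x(S^3\setminus\nu K)$, where $S^1\x(\text{meridian})$ is glued to a fiber and the longitude is glued to $\partial D^2$.

\begin{thm}\label{main}
For $n\geq1$ and $a\geq0$ there is a spin symplectic $4$-manifold $X_{n,a}$ homeomorphic to $Y_n$, obtained from it by a knot surgery with the $(2,2a+1)$ torus knot, such that
\[ \min\{2n,\ n+a+3\}\ \leq\ g(X_{n,a})\ \leq\ n+a+3 . \]
The same bounds hold for $\overline{X}_{n,a}$. In particular, every integer from $n+3$ to $2n$ is the broken genus of a minimal symplectic $4$-manifold homeomorphic to $Y_n$.
\end{thm}

We define $X_{n,a}$ as a double cover of $E(2)$ branched along braided tori, a construction used by Fintushel and Stern in \cite{FS2}. Put
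\[ N=n+a+1 . \]
Write $S^2=\C\cup\{\infty\}$, and scale the coordinate $b$ on $\C$ so that a large round disk $\Delta$ centered at $0$ consists of regular values of $p$. Identify $p^{-1}(\Delta)$ with $T^2\x\Delta$, where $T^2=\R^2/\Z^2$ has coordinates $x=(s,\theta)$ and $\sigma$ is given by $x=(0,0)$. Let $V$ be the closure of the complement of $T^2\x\Delta$. It is simply connected and spin.

By a \emph{braided surface} we mean a surface in $T^2\x\operatorname{Int}\Delta$ which covers $T^2$ with $2N$ sheets, given locally by $b=\beta_1(x),\dots,\beta_{2N}(x)$. The double branched cover
\[ z^2=\prod_j\,(b-\beta_j(x)) \]
of $T^2\x\Delta$ is trivial over the boundary, where each factor $1-\beta_j/b$ has positive real part. Adding two copies of $V$ gives a double branched cover of $E(2)$. Its diffeomorphism type is unchanged by an isotopy through braided surfaces.

Choose disjoint disks $\Delta_0,\dots,\Delta_{2n+1}\subset\operatorname{Int}\Delta$ of radius $2$, with centers $c_l$. Set $m_0=2a+1$, and $m_l=1$ for $l>0$. Let $\tau\colon\R\to\R$ be smooth and non-decreasing, with $\tau(s+1)=\tau(s)+1$ and $\tau=0$ on $[-\frac14,\frac14]$. On the $m_l$-fold cover $T_l=(\R/m_l\Z)\x(\R/\Z)$ of $T^2$, define
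\[ \gamma_l(s,\theta)=c_l+e^{2\pi i\tau(s)/m_l}. \]
The graphs of the $\gamma_l$ form a braided surface $B$. We let $X_{n,a}$ be the corresponding double cover of $E(2)$.

\begin{lem}\label{topology}
The manifold $X_{n,a}$ is a knot surgery on $Y_n$ with the $(2,2a+1)$ torus knot. It is symplectic and homeomorphic to $Y_n$, and it satisfies the hypotheses of Lemma \ref{cup} and Proposition \ref{gauge}.
\end{lem}

\begin{proof}
After an isotopy we may take $\tau(s)=s$, and $\gamma_l=c_l$ whenever $m_l=1$. This shows that $X_{n,0}=Y_n$. Write $m=2a+1$ and $w=b-c_0$. The sheets in $\Delta_0$ contribute the factor $w^m-e^{2\pi is}$ to the equation of $X_{n,a}$, in place of the factor $w$ for $Y_n$. For $|w|\geq2$ the ratio of these factors is a square, so the two covers agree outside $T^2\x\operatorname{Int}\Delta_0$. On $T^2\x\Delta_0$ the remaining factors have square roots. The part of $X_{n,a}$ over $T^2\x\Delta_0$ is therefore
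\[ S^1_\theta\x\{(z,w) : |w|\leq2,\ |w^m-z^2|=1\}. \]
The second factor is the Milnor tube of $w^m-z^2$, that is, the exterior of the $(2,m)$ torus knot $K$. On its boundary, the circles with $w$ constant are meridians and those with $s$ constant are longitudes. So $X_{n,a}$ is a knot surgery. It is symplectic because $K$ is fibered \cite{FS1}.

Move the surgery fiber, through regular fibers, into one of the two copies of $V$ in $Y_n$, and let $V_K$ be the result of the surgery on that copy. In the complement of the surgery fiber in $V$, the vanishing cycles kill all loops in the fibers, and the fundamental group is generated by $\partial D^2$. Hence in $V_K$ the $S^1$ factor and the meridian of $K$ are null-homotopic. So is the longitude, and $V_K$ is simply connected. The standard degree one map from the knot exterior to the solid torus gives a map $V_K\to V$ which is the identity on the boundary and an isomorphism on homology, and thus a homotopy equivalence.

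Boyer's theorem \cite[Theorem 0.7 and Proposition 0.8]{Bo} says the following about compact simply connected smooth $4$-manifolds with connected boundary and even intersection form. A homeomorphism between the boundaries of two such manifolds extends to a homeomorphism of the manifolds, provided that it is compatible with an isometry of the intersection forms and that the union along it is spin. In our case the homotopy equivalence supplies the isometry. The union $V_K\cup\overline V$ is spin, being homotopy equivalent to the double of $V$. So $V_K$ and $V$ are homeomorphic relative to the boundary. Hence $X_{n,a}$ is homeomorphic to $Y_n$, and in particular spin.

The composition $X_{n,a}\to Y_n\to\Sigma_n$ has regular fiber $T$, as Lemma \ref{cup} requires. Finally, with $t=\exp(T)$, the Seiberg--Witten invariant of $Y_n$ is $\pm(t-t^{-1})^{2n+2}$ \cite{FM}. Knot surgery multiplies it by the Alexander polynomial of $K$ evaluated at $t^2$ \cite{FS1}; in the non-simply connected case this follows from \cite{MT,T3}. Thus
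\[ SW(X_{n,a})=\pm(t-t^{-1})^{2n+2}\,(t^{2a}-t^{2a-2}+\dots+t^{-2a}). \]
Up to sign, the coefficient of $t^{2N}$ is $1$. That of $t^{2N-2}$ is $2n+2$ if $a=0$, and $2n+3$ otherwise.
\end{proof}

We now construct the fibration. The horizontal fibrations on knot surgered elliptic surfaces used in \cite{B3} have fibers meeting $T$ twice, and by adjunction any such fiber in $X_{n,a}$ has genus at least $2N+1$. We need a fiber which meets $T$ once. We obtain it by pulling back a second torus fibration on $E(2)$.

\begin{prop}\label{construction}
The manifold $X_{n,a}$ admits an SPWF of genus $N+2$.
\end{prop}

\begin{proof}
Put $r=\frac1{10}$ and $\eps=\rho r$, where $\rho>0$ will be taken small.

\smallskip
\noindent\emph{Step 1: A second fibration on $E(2)$.}
The normal bundle of $\sigma$ has Euler number $-2$. We can therefore identify a tubular neighborhood of $\sigma$, compatibly with $p$ and the orientations, with the disk bundle $\{|u|\leq2r\}$ in the complex line bundle $T^*S^2$. We may assume that over $\Delta$, where $T^*S^2$ is trivialized by $db$, we have $u=s+i\theta$. A non-zero covector $u$ has a dual vector $1/u$. Let $\chi$ be a cut-off function equal to $1$ on $[0,r]$ and to $0$ near $2r$. Then
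\[ \kappa=\chi(|u|)/u , \]
extended by zero, is a section of $p^*TS^2$ with a pole along $\sigma$.

For each $b\in S^2$ choose a point $b^*\neq b$, depending smoothly on $b$, with $b^*=\infty$ for $b\in\Delta$. This is possible because $S^2\setminus\{b\}$ is contractible. Let $e_b\colon T_bS^2\cup\{\infty\}\to S^2$ be the M\"obius map which sends $\infty$ to $b^*$, and sends $0$ to $b$ with derivative the identity. Define
\[ f_0\colon E(2)\to S^2,\qquad f_0(y)=e_{p(y)}(\eps\kappa(y)). \]
This map is smooth. On $\{|u|\leq r\}$ it embeds each disk fiber, so it is a submersion there. On $\{r\leq|u|\leq2r\}$ it is $C^1$-close to $p$, so it is a submersion for small $\rho$. Elsewhere it equals $p$. Hence $f_0$ is a Lefschetz fibration with the same $24$ critical points and values as $p$. Its fibers are connected because the base is simply connected, and they are tori because $e(E(2))=24$. On $T^2\x\Delta$ we have
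\begin{equation}\label{additive}
f_0(x,b)=b+\eps\kappa(x).
\end{equation}
Outside the disk $U=\{|u|\leq r\}\subset T^2$ we have $|\eps\kappa|\leq\rho$.

\smallskip
\noindent\emph{Step 2: Positioning the branch surface.}
We first describe the map that we want $f_0$ to induce on each component of the branch surface, and then move $B$ so as to realize it. Fix a component, and write $m=m_l$ and $\gamma=\gamma_l$, regarded also as a function of $s$ alone. For $j\in\Z/m$, let $b_j=\gamma(j)$, and let $D_j\subset\C$ be the open disk of radius $\rho$ about $b_j$. Let $U_j\subset T_l$ be the lift of $U$ centered at $(j,0)$. Note that $\gamma=b_j$ on $U_j$.

Choose disjoint closed disks $R_j\subset\C$, where $R_j$ is a thin neighborhood of a subarc of $\gamma([j,j+1])$ which begins in $D_j$, ends in $D_{j+1}$, and contains the whole part of $\gamma([j,j+1])$ outside these disks. For each $j$ take two spheres:
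\begin{itemize}
\item a sphere $S_j$, mapped to $S^2$ by the identity;
\item a sphere $P_j$, folded along its equator onto $R_j$, with the upper hemisphere mapped preserving orientation.
\end{itemize}
Cut $S_j$ and the upper hemisphere of $P_j$ along a short slit in $D_j\cap\operatorname{Int}R_j$, at the initial end of $R_j$, and reglue them crosswise. In the same way join the upper hemisphere of $P_j$ to $S_{j+1}$, along a slit in $D_{j+1}\cap\operatorname{Int}R_j$ at the terminal end. Each regluing is a connected sum and creates two simple branch points. The result is a necklace of $2m$ spheres, hence a torus $S$, with a smooth map $\varphi\colon S\to S^2$. For each $j$, this map has one fold circle over $\partial R_j$ and four branch points over $\operatorname{Int}R_j$. It has no other singularities. It has $m$ sheets outside the disks $R_j$, and $m+2$ sheets inside them.

Next we identify $S$ with $T_l$. For each $j$ choose $j<s_1<\dots<s_k<j+1$ so that the points $\gamma(s_1),\dots,\gamma(s_k)$ are distinct, lie outside $\overline{D}_j\cup\overline{D}_{j+1}$, and divide $\gamma([j,j+1])$ into arcs of length less than $2\rho$. Short cross-cuts of $R_j$ through these points lift to circles in $P_j$, and all these circles together cut $S$ into annuli. Choose an orientation preserving diffeomorphism $T_l\to S$ which takes the circles $s=s_1,\dots,s_k$ to the corresponding circles in $S$. The disks $U_j$ and $S_j\setminus D_j$ lie in corresponding annuli. The map $u\mapsto b_j+\eps/u$ is an orientation preserving diffeomorphism between them, because $\eps/r=\rho$. After an isotopy inside the annuli we may therefore assume that
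\[ \varphi=b_j+\eps/u\quad\text{on } U_j . \]
If the $R_j$ are thin enough, we also have
\begin{equation}\label{close}
|\varphi-\gamma|<5\rho\quad\text{outside the disks } U_j .
\end{equation}

Now set $\beta=\varphi-\eps\kappa$. This is a smooth function $T_l\to\C$. It equals $\gamma$ on each $U_j$, and it is within $6\rho$ of $\gamma$ everywhere. Do this for every component. Distinct sheets of $B$ over a point of $T^2$ are separated by a distance bounded below independently of $\rho$. So for small $\rho$ the graphs of the functions $\beta$ form a braided surface $B'$, and linear interpolation is an isotopy from $B$ to $B'$ through braided surfaces. By \eqref{additive}, the restriction of $f_0$ to each component of $B'$ is the corresponding map $\varphi$. In total there are $2N$ disks $R_j$. They are disjoint and lie in $\Delta$, away from the critical values of $f_0$.

\smallskip
\noindent\emph{Step 3: The fibration on the cover.}
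Regard $X_{n,a}$ as the double cover branched along $B'$, and let $f$ be the composition of the covering map with $f_0$. Away from $B'$, the critical points of $f$ are the $48$ lifts of the Lefschetz points of $f_0$. Near a point over $B'$ we have coordinates $(x,z)$ with $z^2=b-\beta(x)$, and \eqref{additive} becomes
\[ f(x,z)=\varphi(x)+z^2 . \]
At a pole of $\varphi$ this reads $1/f=u/(\eps+u(b_j+z^2))$, which is a submersion. Elsewhere Lemma \ref{local} applies. Thus each disk $R_j$ is bounded by the image of a fold circle of $f$, with the higher side inside, and contains four Lefschetz values. A regular fiber over the complement of these disks is a double cover of a torus branched at $2N$ points. It is connected of genus $N+1$.

We claim that the Lefschetz points over $R_j$ can all be sunk. Join the four endpoints of the two slits to $\partial R_j$ by disjoint short arcs in $R_j\cap(D_j\cup D_{j+1})$ which otherwise miss the slits. Let $\eta$ be one of these arcs, say at the initial end of $R_j$; the terminal end is the same. The component $A$ of $\varphi^{-1}(\eta)$ containing the branch point is an embedded arc made of three lifts of $\eta$. These lie in $S_j$, in the upper hemisphere of $P_j$, and in the lower hemisphere. The first two meet at the branch point, and the last two meet at a fold point.

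The arc $A$ lies in one of the annuli of Step 2 and misses $U_j$. So it projects injectively to $T^2\setminus U$. For $t\in\eta$, the set
\[ A_t=\{(x,\ t-\eps\kappa(x)) : x\in A\}\subset T^2\x\Delta \]
is then an embedded arc in $f_0^{-1}(t)$. By \eqref{close} and the separation of the sheets, it can meet $B'$ only in the sheet containing $A$. It does so exactly where $\varphi(x)=t$. For $t$ in the interior of $\eta$ this happens at three points $x_1,x_2,x_3$, listed in their order along $A_t$. The preimages of the subarcs $[x_1,x_2]$ and $[x_2,x_3]$ are simple closed curves in $f^{-1}(t)$. They vary continuously with $t$, and meet transversely in the single point over $x_2$. The first shrinks to the Lefschetz point as $t$ tends to one end of $\eta$, and the second shrinks to the fold point as $t$ tends to the other. They are therefore the two vanishing cycles, which proves the claim.

Sinking along all these arcs turns each $R_j$ into an island with four cusps. Separate the remaining $48$ critical values by a small perturbation and wrinkle them. Lemma \ref{merge} now gives an SPWF of genus $N+2$.
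\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements on the topology of $X_{n,a}$ are in Lemma \ref{topology}, and a spin manifold is minimal. Unsinking the cusps in Proposition \ref{construction} gives an SBLF of genus $N+2=n+a+3$ for either orientation. Conversely, let $F$ be the fiber of any SBLF on $X_{n,a}$. If $F\cdot T=0$, the genus is at least $2n$ by Lemma \ref{cup}. Otherwise it is at least $N+2$ by Proposition \ref{gauge}.

The only step of this lower bound that depends on the orientation is the exclusion of a Lefschetz fibration with $F\cdot T\neq0$. The manifold $X_{n,a}$ contains a copy of $V$, and hence a sphere of square $-2$. So $\overline{X}_{n,a}$ has $b^+>1$ and contains a sphere of positive square. Its Seiberg--Witten invariants vanish, so it is not symplectic and admits no such Lefschetz fibration.

Finally, for $0\leq a\leq n-3$ the lower and upper bounds coincide.
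\end{proof}

\begin{rk}
The SPWF of Proposition \ref{construction} has $8N+144-2(2N+47)=4N+50$ cusps. The formula of \cite[Lemma 7]{B3} then gives $e=6-4(N+2)+(4N+50)=48$, as it should. Since any SPWF yields an SBLF of the same genus, for $a\leq n-3$ the number $n+a+3$ is also the least genus of an SPWF on $X_{n,a}$.
\end{rk}

\section{Broken genus and stable minimal genus}\label{Versus}

For a class $\alpha$ of square zero we always have $g(X,\alpha)\geq mg(\alpha)$. The excess reflects the topology of the complement of a fiber. We show that it need not be multiplied when the class is.

\begin{thm}\label{stable}
Let $F\subset X$ be a connected oriented surface of genus $h\geq1$ and square zero. There is a constant $C$ such that
\[ g(X,2^j[F])\leq 2^j(h-1)+2j+C\qquad\text{for all } j\geq0 . \]
Consequently, for every class $\alpha$ of square zero,
\[ \inf_{k\geq 1}\frac{g(X,k\alpha)}{k}=\inf_{k\geq 1}\frac{mg(k\alpha)}{k}. \]
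\end{thm}

The proof uses an analogue, for fibrations without base points, of the degree doubling of Lefschetz pencils \cite{AK}.

\begin{lem}\label{double}
If $X$ admits a map of type $(h,m)$ with fiber class $\alpha$ and $h\geq1$, then it admits a map of type $(2h-1,m+2)$ with fiber class $2\alpha$.
\end{lem}

\begin{proof}
Over a small disk about the north pole, write the given map $f$ as the projection $F\x\{|w|\leq1\}\to\C$. Let $P$ be the annulus $\{1\leq|z|\leq2\}$ with $h-1$ small open disks removed from its interior. Then $F$ is the double of $P$. Let $\lambda\colon F\to P$ be a smooth map folding $F$ onto $P$. Choose a cut-off function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. For small $\eps>0$ set
\[ f'(x,w)=w+\eps^2\chi(|w|)\,\frac{\lambda(x)}{w}\ \in\ \C\cup\{\infty\}, \]
and let $f'=f$ on the rest of $X$.

For $\frac12\leq|w|\leq1$ this map is $C^1$-close to $f$, so it is a submersion. Near $w=0$ we have $1/f'=w/(w^2+\eps^2\lambda)$, which is also a submersion. All new critical points therefore lie on the surface $w^2=\eps^2\lambda(x)$, where $\partial f'/\partial w$ vanishes. If $w_0=\eps\sqrt\lambda$ is a local sheet of this surface, then
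\[ f'=2w_0(x)+z^2,\qquad z=(w-w_0(x))/\sqrt w . \]
By Lemma \ref{local}, the new critical points are folds. They map injectively onto the boundary of the region $\{t : t^2/4\eps^2\in P\}$, and this region is their higher side. It is a small annulus centered at the north pole with $2(h-1)$ disks removed. So we have added two latitudes and $2(h-1)$ holes, and the old critical values are unchanged.

The fiber over the north pole is now $\{w^2=-\eps^2\lambda(x)\}$. This is an unbranched double cover of $F$, representing $2\alpha$. It is connected, because $\lambda$ has winding number one along a loop in $F$. So its genus is $2h-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Gay and Kirby \cite[Theorem 1.1, its Addendum and their proof]{GK} construct a map $X\to S^2$ with $F$ as the fiber over a pole, whose singularities are Lefschetz points of both orientations and fold circles lying over circles of latitude. After a perturbation, it is a map of type $(h,m)$ for some $m$. Applying Lemma \ref{double} $j$ times gives a map of type $(2^j(h-1)+1,\ m+2j)$ with fiber class $2^j[F]$. Proposition \ref{latitudes} gives the first claim, with $C=m+2$.

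For the second claim, the left side is at least the right side because $g(X,k\alpha)\geq mg(k\alpha)$. Conversely, fix $k$ and represent $k\alpha$ by a connected surface of genus $h=\max\{1,mg(k\alpha)\}$. Then
\[ \limsup_{j\to\infty}\frac{g(X,2^jk\alpha)}{2^jk}\leq\frac{h-1}{k}\leq\frac{mg(k\alpha)}{k}. \qedhere \]
\end{proof}

\begin{cor}
Let $M$ be a closed, oriented, irreducible $3$-manifold. The Thurston norm of a class $\alpha\in H_2(M;\Z)$ is
\[ \|\alpha\|=2\,\inf_{k\geq1}\frac{g(S^1\x M,\,k\alpha)}{k}. \]
\end{cor}

\begin{proof}
By Theorem \ref{stable} it suffices to prove the formula with $mg(k\alpha)$, computed in $S^1\x M$, in place of the broken genus. Kronheimer \cite{K} proved that if $\|\alpha\|>0$, a connected surface of genus $h$ representing $k\alpha$ in $S^1\x M$ satisfies $2h-2\geq k\|\alpha\|$. So $2\,mg(k\alpha)\geq k\|\alpha\|$ in all cases.

Conversely, take a norm minimizing surface for $\alpha$ with components $F_1,\dots,F_c$ of genera $h_1,\dots,h_c\geq1$. Choose maps $\lambda_j\colon F_j\to S^1$ representing primitive cohomology classes. In the neighborhood $F_j\x D^2\subset S^1\x M$, the surface $\{w^k=\frac12\lambda_j\}$ is connected of genus $k(h_j-1)+1$ and represents $k[F_j]$. Tubing these surfaces together gives $2\,mg(k\alpha)\leq k\|\alpha\|+2c$.
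\end{proof}

\section{Further questions and problems}

The lower bound in Theorem \ref{main} stops growing at $2n$, because for fibers orthogonal to $T$ we have only the topological bound of Lemma \ref{cup}. A bound for null-homologous fibers which grows with the complexity of the smooth structure would be needed to go further.

\begin{problem}
Is there a closed topological $4$-manifold on whose smooth structures the broken genus is unbounded? What is $g(X_{n,a})$ for $a>n-3$?
\end{problem}

Lemma \ref{cup} gives nothing when the fundamental group is trivial.

\begin{problem}
Is the broken genus unbounded on simply connected $4$-manifolds?
\end{problem}

Theorem \ref{stable} compares only the growth rates of the two genera.

\begin{problem}
For a fixed class $\alpha$ of square zero, is $g(X,k\alpha)-mg(k\alpha)$ bounded as $k\to\infty$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ADK} D. Auroux, S. Donaldson and L. Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. 9 (2005), 1043--1114.

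\bibitem{AK} D. Auroux and L. Katzarkov, \emph{A degree doubling formula for braid monodromies and Lefschetz pencils}, Pure Appl. Math. Q. 4 (2008), 237--318.

\bibitem{B1} R. \.{I}. Baykur, \emph{Topology of broken Lefschetz fibrations and near-symplectic four-manifolds}, Pacific J. Math. 240 (2009), 201--230.

\bibitem{B2} R. \.{I}. Baykur, \emph{Existence of broken Lefschetz fibrations}, Int. Math. Res. Not. (2008), Art. ID rnn 101.

\bibitem{B3} R. \.{I}. Baykur, \emph{Broken Lefschetz fibrations and smooth structures on $4$-manifolds}, arXiv:1205.5439.

\bibitem{BK} R. \.{I}. Baykur and S. Kamada, \emph{Classification of broken Lefschetz fibrations with small fiber genera}, arXiv:1010.5814.

\bibitem{BS} R. \.{I}. Baykur and O. Saeki, \emph{Simplifying indefinite fibrations on $4$-manifolds}, arXiv:1705.11169.

\bibitem{Bo} S. Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986), 331--357.

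\bibitem{DS} S. Donaldson and I. Smith, \emph{Lefschetz pencils and the canonical class for symplectic four-manifolds}, Topology 42 (2003), 743--785.

\bibitem{FS1} R. Fintushel and R. Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. 134 (1998), 363--400.

\bibitem{FS2} R. Fintushel and R. Stern, \emph{Symplectic surfaces in a given homology class}, J. Differential Geom. 52 (1999), 203--222.

\bibitem{FM} R. Friedman and J. Morgan, \emph{Obstruction bundles, semiregularity, and Seiberg--Witten invariants}, Comm. Anal. Geom. 7 (1999), 451--495.

\bibitem{GK} D. Gay and R. Kirby, \emph{Constructing Lefschetz-type fibrations on four-manifolds}, Geom. Topol. 11 (2007), 2075--2115.

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{H} K. Hayano, \emph{On genus-$1$ simplified broken Lefschetz fibrations}, Algebr. Geom. Topol. 11 (2011), 1267--1322.

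\bibitem{K} P. Kronheimer, \emph{Minimal genus in $S^1\times M^3$}, Invent. Math. 135 (1999), 45--61.

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994), 797--808.

\bibitem{L} Y. Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. 13 (2009), 277--318.

\bibitem{MT} G. Meng and C. Taubes, \emph{$\underline{SW}$ = Milnor torsion}, Math. Res. Lett. 3 (1996), 661--674.

\bibitem{MST} J. Morgan, Z. Szab\'o and C. Taubes, \emph{A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. 44 (1996), 706--788.

\bibitem{P} T. Perutz, \emph{Lagrangian matching invariants for fibred four-manifolds: I}, Geom. Topol. 11 (2007), 759--828.

\bibitem{SS} A. Stipsicz and Z. Szab\'o, \emph{On the minimal genus problem in four-manifolds}, arXiv:2307.04202.

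\bibitem{T1} C. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.

\bibitem{T2} C. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996), 845--918.

\bibitem{T3} C. Taubes, \emph{The Seiberg--Witten invariants and $4$-manifolds with essential tori}, Geom. Topol. 5 (2001), 441--519.

\bibitem{W} J. Williams, \emph{The $h$-principle for broken Lefschetz fibrations}, Geom. Topol. 14 (2010), 1015--1063.

\end{thebibliography}

\end{document}
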